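\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0cm}

\title[A short proof of Lusternik-Schnirelmann inequalities for TC]{A short proof of the Lusternik-Schnirelmann inequalities for sequential and parametrized topological complexity}
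\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mescher and Stegemeyer bounded the sequential topological complexity of a sublevel set of a Lyapunov function by a sum over the levels of a fixed point set. We give a short, self-contained proof of their theorem. It examines the lowest level at which the inequality could fail, and it needs neither minimax values nor the theory of neighborhood retracts. The argument applies to every fibration, so it also proves the parametrized version of the theorem, without assuming that the deformation preserves fibers. We further recover the inequalities for $C^1$-functions, without vertical proportionality, and the parametrized topological complexities of the unit tangent bundles of $(4m-1)$-spheres.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of L. Lusternik and L. Schnirelmann \cite{LS} bounds the category of a closed manifold by the sum, over all levels of a smooth function, of the categories of the critical sets. R. Palais extended their theory to Banach manifolds in \cite{Palais}. In \cite{RS}, Y. Rudyak and F. Schlenk replaced the gradient flow by a self-map of a topological space and the Palais-Smale condition by a discrete counterpart, called condition (D). \medskip

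Category is an instance of the sectional category of a fibration, due to A. Schwarz \cite{Schwarz}. Other instances are M. Farber's topological complexity (TC) \cite{Farber03}, its sequential version due to Rudyak \cite{Rudyak}, and the parametrized versions of D. Cohen, Farber and S. Weinberger \cite{CFW1} and of Farber and A. Paul \cite{FP}. An inequality of Lusternik-Schnirelmann type for TC and certain Morse-Bott functions is \cite[Theorem 4.32]{FarberBook}. It was extended to homotopic distances by E. Mac\'ias-Virg\'os, D. Mosquera-Lois and M. J. Pereira-S\'aez in \cite{MMP}. \medskip

S. Mescher and M. Stegemeyer removed the non-degeneracy assumption in \cite{MS}. The purpose of this note is a simpler proof of their main result, \cite[Theorem 2.8]{MS}. In its statement, $\TC_{r,X}$ is the sequential subspace complexity and $\C_\mu(\varphi,F)$ is the set of components of $F_\mu\cap\Fix\varphi$. All definitions are recalled below.

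\begin{theorem*}[Theorem \ref{ThmSeq}]
Let $r\geq 2$, let $X$ be a path-connected space and let $\varphi\colon X^r\to X^r$ be homotopic to the identity. Suppose that $F\colon X^r\to\RR$ is a Lyapunov function for $\varphi$, that $F$ is bounded from below and that condition (D) holds. Let $\lambda\in\RR$.
\begin{enumerate}[a)]
\item We have
$$\TC_{r,X}(F^\lambda)\leq\sum_{\mu\leq\lambda}\TC_{r,X}(F_\mu\cap\Fix\varphi).$$
\item If $X$ is metrizable and $\C_\mu(\varphi,F)$ is finite for every $\mu\leq\lambda$, then
$$\TC_{r,X}(F^\lambda)\leq\sum_{\mu\leq\lambda}\max\{\TC_{r,X}(C)\mid C\in\C_\mu(\varphi,F)\}.$$
\end{enumerate}
\end{theorem*}

In \cite{MS} it is also assumed that $X$ is an ANR, hence metrizable, and that $F(\Fix\varphi)$ is discrete. The proof given there, the only earlier one known to us, has two stages. First, $\TC_{r,X}$ is shown to be a supervariant index function. This involves translating motion planners into deformations, shrinking open covers to closed ones, and extending motion planners by means of the ANR property. Second, one invokes \cite[Theorem 2.3]{RS}. The proof of that theorem uses two deformation statements, one of which iterates $\varphi$. It then introduces a sequence of minimax values, shows that they are attained and that their levels contain fixed points, and treats coinciding values by a multiplicity lemma. \medskip

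We replace both stages.
\begin{itemize}
\item In place of the first, we take preimages of open sets and apply the homotopy lifting property once.
\item In place of the second, we consider the infimum of the levels at which the inequality fails. One use of condition (D) and one application of $\varphi$ give a contradiction. It does not matter whether the infimum is attained or whether its level contains a fixed point.
\end{itemize}
The complete proof of a) consists of Lemma \ref{LemmaPull} and the proof of Theorem \ref{ThmMain}.a). It quotes no result from \cite{MS} or \cite{RS}. The individual ideas are classical and are credited in Remark \ref{RemarkCredit}; our contribution is to arrange them so that the other steps become unnecessary. \medskip

Since the argument works for any fibration, it also gives the second general theorem of Mescher and Stegemeyer, \cite[Theorem 5.13]{MS}. They assume that the homotopy from the identity to $\varphi$ preserves fibers and that the spaces are ANRs. Neither is needed.

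\begin{theorem*}[Theorem \ref{ThmParam}]
Let $r\geq2$, let $p\colon E\to B$ be a fibration with path-connected fibers and let $\varphi\colon E^r_B\to E^r_B$ be homotopic to the identity. If $F$ is a Lyapunov function for $\varphi$ that is bounded from below, and if condition (D) holds, then
$$\TC_{r,p}(F^\lambda)\leq\sum_{\mu\leq\lambda}\TC_{r,p}(F_\mu\cap\Fix\varphi)\qquad\forall\lambda\in\RR.$$
\end{theorem*}

Section 1 proves the inequality for an arbitrary fibration, and section 2 reads off the two theorems above. The remaining sections revisit applications from \cite{MS} and are not needed for these theorems. Section 3 treats $C^1$-functions and section 4 treats the unit tangent bundles of $(4m-1)$-spheres.

\subsection*{Notation}
\begin{itemize}
\item Maps and sections are continuous, fibrations are Hurewicz fibrations, and $I=[0,1]$.
\item For $F\colon Y\to\RR$ and $t\in\RR$ we write $F^t=F^{-1}((-\infty,t])$ and $F_t=F^{-1}(\{t\})$.
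\item $\Fix\varphi$ is the set of fixed points of a self-map $\varphi$.
\item Sums take values in $\{0,1,2,\dots\}\cup\{\infty\}$, and $\max\emptyset=0$. As in \cite{MS}, all invariants are unreduced.
\end{itemize}

\section{A Lusternik-Schnirelmann inequality for fibrations}

\emph{In this section, $\pi\colon P\to Y$ is a fixed fibration.}

\begin{definition}
An open set $U\subset Y$ is \emph{sectional} if $\pi$ has a section over $U$. For $A\subset Y$, let $\nu(A)$ be the least number of sectional open subsets of $Y$ that cover $A$, and let $\nu(A)=\infty$ if there is no finite cover of this kind.
\end{definition}

By definition, $\nu(A)=0$ if and only if $A=\emptyset$, and
\begin{equation}\label{EqSub}
A\subset A_1\cup A_2\quad\Rightarrow\quad\nu(A)\leq\nu(A_1)+\nu(A_2).
\end{equation}

\begin{definition}[{\cite[Definition 1.1]{RS}, in the terminology of \cite{MS}}]
Let $\varphi\colon Y\to Y$ be a map. A map $F\colon Y\to\RR$ is a \emph{Lyapunov function} for $\varphi$ if $F\circ\varphi\leq F$. \emph{Condition (D)} consists of two further requirements:
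\begin{enumerate}
\item[($D_1$)] $F(\varphi(y))<F(y)$ whenever $y\notin\Fix\varphi$.
\item[($D_2$)] If $F$ is bounded on $A\subset Y$ and $\inf_A(F-F\circ\varphi)=0$, then $\overline{A}$ meets $\Fix\varphi$.
\end{enumerate}
\end{definition}

We need two elementary properties of $\nu$. The second one is used only for the statement about components.

\begin{lemma}\label{LemmaPull}
If $\varphi\colon Y\to Y$ is homotopic to the identity, then $\nu(\varphi^{-1}(A))\leq\nu(A)$ for all $A\subset Y$.
\end{lemma}
\begin{proof}
Let $s$ be a section over an open set $U$. It suffices to show that the open set $V=\varphi^{-1}(U)$ is sectional. The map $\varphi|_V\colon V\to Y$ has the lift $s\circ\varphi|_V$ and is homotopic to the inclusion of $V$. By the homotopy lifting property, the inclusion has a lift too, and this is a section over $V$.
\end{proof}

\begin{lemma}\label{LemmaDisjoint}
If $Y$ is metrizable and $A_1,\dots,A_k\subset Y$ are closed and pairwise disjoint, then $\nu(A_1\cup\dots\cup A_k)=\max_j\nu(A_j)$.
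\end{lemma}
\begin{proof}
Only ``$\leq$'' needs proof, and we may assume that $n=\max_j\nu(A_j)$ is finite. Choose pairwise disjoint open sets $N_j\supset A_j$, and cover $A_j$ by sectional open sets $U_{j1},\dots,U_{jn}\subset N_j$, some of which may be empty. The $n$ sets $\bigcup_jU_{ji}$, $1\leq i\leq n$, cover $\bigcup_jA_j$. Each of them is a disjoint union of sectional open sets and is therefore sectional.
\end{proof}

\begin{theorem}\label{ThmMain}
Let $\varphi\colon Y\to Y$ be homotopic to the identity. Let $F$ be a Lyapunov function for $\varphi$ that is bounded from below, and suppose that condition (D) holds. Put $K_\mu=F_\mu\cap\Fix\varphi$ and let $\lambda\in\RR$.
\begin{enumerate}[a)]
\item We have
$$\nu(F^\lambda)\leq\sum_{\mu\leq\lambda}\nu(K_\mu).$$
\item If $Y$ is metrizable and the set $\C_\mu(\varphi,F)$ of connected components of $K_\mu$ is finite for every $\mu\leq\lambda$, then
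$$\nu(F^\lambda)\leq\sum_{\mu\leq\lambda}\max\{\nu(C)\mid C\in\C_\mu(\varphi,F)\}.$$
\end{enumerate}
\end{theorem}
\begin{proof}
a) Put $S(t)=\sum_{\mu\leq t}\nu(K_\mu)$ and call $t\in\RR$ \emph{bad} if $\nu(F^t)>S(t)$. Suppose that $\lambda$ is bad. No number below $\inf F$ is bad, so the bad numbers have a finite infimum $c\leq\lambda$.\smallskip

Since $\lambda$ is bad, $S(\lambda)$ is finite. Hence $K_c$ lies in a union $U$ of $\nu(K_c)<\infty$ sectional open sets, where $U=\emptyset$ if $K_c=\emptyset$. Moreover, $K_\mu\neq\emptyset$ for only finitely many $\mu\leq\lambda$. We can therefore choose
$$a<c\leq b\leq\lambda,\qquad b\text{ bad},$$
such that $K_\mu=\emptyset$ for all $\mu\in[a,b]\setminus\{c\}$. The closed set $A=F^{-1}([a,b])\setminus U$ then contains no fixed point. By ($D_2$), there is $\delta>0$ with $F-F\circ\varphi\geq\delta$ on $A$. Moving $a$ and $b$ closer to $c$, with $a<c$ and $b$ still bad, only shrinks $A$. So we may assume that $b-a\leq\delta$. Then
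\begin{equation}\label{EqCover}
F^b\subset U\cup\varphi^{-1}(F^a).
\end{equation}
Indeed, a point $y\in F^b\setminus U$ either lies in $F^a$, in which case $F(\varphi(y))\leq F(y)\leq a$, or lies in $A$, in which case $F(\varphi(y))\leq b-\delta\leq a$.\smallskip

As $a<c$, the number $a$ is not bad. Thus \eqref{EqCover}, \eqref{EqSub} and Lemma \ref{LemmaPull} give
\begin{equation}\label{EqEnd}
\nu(F^b)\leq\nu(K_c)+\nu(F^a)\leq\nu(K_c)+S(a)\leq S(b).
\end{equation}
This is impossible, because $b$ is bad.\medskip

b) The set $K_\mu$ is closed in $Y$, and hence so are its components. Apply Lemma \ref{LemmaDisjoint} to each summand in a).
\end{proof}

\begin{remark}\label{RemarkCredit}
\begin{enumerate}[(1)]
\item Pulling back an open cover is the standard way to prove deformation invariance; see \cite[Lemma 5.1]{RS} for category and \cite[Section 4.3]{FarberBook} for TC. Lemma \ref{LemmaDisjoint} is standard as well, compare \cite[Proposition 2.5.d)]{MS}.
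\item The inclusion \eqref{EqCover} is a discrete form of the classical deformation lemma. The way we obtain $\delta$ from condition (D) is the opening step in the proof of \cite[Lemma 2.2]{RS}, and the reduction to finitely many levels also appears in \cite[Section 6]{RS}. Bounding the jump of the category of sublevel sets by the category of a critical set is a basic principle of the subject, see \cite{Palais} and \cite{CP}.
\item In \cite[Corollary 2.7]{MS}, supervariance is established for closed maps $\varphi$, although \cite[Theorem 2.8]{MS} is stated without this hypothesis. Lemma \ref{LemmaPull} concerns preimages, so closedness plays no role here.
\end{enumerate}
\end{remark}

\section{Sequential and parametrized subspace complexities}

\emph{From now on, $r\geq2$ is an integer and $t_\ell=\frac{\ell-1}{r-1}$ for $1\leq\ell\leq r$.}\medskip

Let $p\colon E\to B$ be a fibration with path-connected fibers. Let $E^r_B\subset E^r$ consist of the tuples whose entries lie in a common fiber. Let $E^I_B$ be the space of paths in $E$ that stay in one fiber, with the compact-open topology. The invariants of \cite{MS} are defined by the fibration
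$$\Pi_r\colon E^I_B\to E^r_B,\qquad\Pi_r(\gamma)=(\gamma(t_1),\dots,\gamma(t_r)).$$
If $B$ is a point and $E=X$, this is the path fibration $\pi_r\colon X^I\to X^r$.

\begin{definition}[{\cite[Definitions 2.1 and 5.1]{MS}}]
The \emph{sequential subspace complexity} $\TC_{r,X}$ is the function $\nu$ of the fibration $\pi_r$. The \emph{sequential parametrized subspace complexity} $\TC_{r,p}$ is the function $\nu$ of the fibration $\Pi_r$. Their values on the whole base are $\TC_r(X)$ and $\TC_r[p\colon E\to B]$.
\end{definition}

\begin{remark}
It is well known that $\Pi_r$ is a fibration, see \cite[Appendix]{CFW2}. For completeness, here is the reason. Let $g\colon Z\to E^I_B$ be a map and let $h=(h_1,\dots,h_r)\colon Z\times I\to E^r_B$ be a homotopy starting at $\Pi_r\circ g$. A lift of $h$ starting at $g$ amounts to a map $G\colon Z\times I\times I\to E$ with
$$G(z,s,0)=g(z)(s),\qquad G(z,t_\ell,t)=h_\ell(z,t),\qquad p(G(z,s,t))=p(h_1(z,t)).$$
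The first two equations prescribe $G$, consistently with the third, for $(s,t)$ on three sides of each rectangle $[t_\ell,t_{\ell+1}]\times I$. There is a homeomorphism from the rectangle to $I\times I$ that carries these three sides onto $I\times\{0\}$. So the homotopy lifting property of $p$ provides $G$ on each $Z\times[t_\ell,t_{\ell+1}]\times I$, and these maps agree on the overlaps.
\end{remark}

\begin{theorem}\label{ThmSeq}
Let $X$ be path-connected and let $\varphi\colon X^r\to X^r$ be homotopic to the identity. Let $F$ be a Lyapunov function for $\varphi$ that is bounded from below, suppose that condition (D) holds, and let $\lambda\in\RR$.
\begin{enumerate}[a)]
\item We have $\TC_{r,X}(F^\lambda)\leq\sum_{\mu\leq\lambda}\TC_{r,X}(F_\mu\cap\Fix\varphi)$.
\item If $X$ is metrizable, for example an ANR, and $\C_\mu(\varphi,F)$ is finite for every $\mu\leq\lambda$, then
$$\TC_{r,X}(F^\lambda)\leq\sum_{\mu\leq\lambda}\max\{\TC_{r,X}(C)\mid C\in\C_\mu(\varphi,F)\}.$$
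\end{enumerate}
\end{theorem}
\begin{proof}
This is Theorem \ref{ThmMain} for $\pi=\pi_r$.
\end{proof}

\begin{theorem}\label{ThmParam}
Let $\varphi\colon E^r_B\to E^r_B$ be homotopic to the identity. Let $F$ be a Lyapunov function for $\varphi$ that is bounded from below, and suppose that condition (D) holds. Then
$$\TC_{r,p}(F^\lambda)\leq\sum_{\mu\leq\lambda}\TC_{r,p}(F_\mu\cap\Fix\varphi)\qquad\forall\lambda\in\RR.$$
\end{theorem}
\begin{proof}
This is Theorem \ref{ThmMain}.a) for $\pi=\Pi_r$.
\end{proof}

\section{Critical points of differentiable functions}

\emph{In this section, $Y$ is a smooth Banach manifold with a complete Riemannian or Finsler metric, and $\nu$ is the function associated with a fibration $\pi\colon P\to Y$.}\medskip

For $F\in C^1(Y)$, let $\Crit_\mu F$ be the set of critical points of value $\mu$ and let $\C_\mu(F)$ be its set of components. The \emph{Palais-Smale condition} asks that every sequence along which $F$ is bounded and $\|DF\|$ tends to zero has a convergent subsequence. It implies that $\Crit_\mu F$ is compact. Contrary to \cite[Lemma 1.9]{MS}, it does not imply that $\C_\mu(F)$ is finite: consider a non-negative smooth function on the circle whose zero set is a Cantor set. The next lemma shows that compactness is enough.

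\begin{lemma}\label{LemmaCompact}
If $K\subset Y$ is compact, then $\nu(K)=\max\{\nu(C)\mid C\text{ is a component of }K\}$.
\end{lemma}
\begin{proof}
We may assume that $K\neq\emptyset$ and that $\nu(C)$ is finite for each component $C$. Choose open sets $W_C\supset C$ with $\nu(W_C)=\nu(C)$. In a compact Hausdorff space, each component is the intersection of the clopen sets containing it \cite[Theorem 6.1.23]{Engelking}. By compactness, there is thus a clopen subset $L_C$ of $K$ with $C\subset L_C\subset W_C$. Finitely many of these sets, say $L_{C_1},\dots,L_{C_k}$, cover $K$. Lemma \ref{LemmaDisjoint}, applied to the closed sets $L_{C_j}\setminus\bigcup_{i<j}L_{C_i}$, gives $\nu(K)\leq\max_j\nu(C_j)$. On the other hand, $\nu(C)\leq\nu(K)$ for every $C$.
\end{proof}

\begin{theorem}\label{ThmDiff}
If $F\in C^1(Y)$ is bounded from below and satisfies the Palais-Smale condition, then
$$\nu(F^\lambda)\leq\sum_{\mu\leq\lambda}\max\{\nu(C)\mid C\in\C_\mu(F)\}\qquad\forall\lambda\in\RR.$$
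\end{theorem}
\begin{proof}
We use the classical deformation lemma, see \cite{Palais} and \cite[Theorem II.3.11]{Struwe}. Under our hypotheses it says that for each $c\in\RR$ and each open set $U\supset\Crit_cF$, possibly empty, there are $\varepsilon>0$ and a map $\varphi\colon Y\to Y$ homotopic to the identity with $\varphi(F^{c+\varepsilon}\setminus U)\subset F^{c-\varepsilon}$.\smallskip

Put $K_\mu=\Crit_\mu F$ and define bad numbers as in the proof of Theorem \ref{ThmMain}. By Lemma \ref{LemmaCompact}, we have to show that there are none. If there are, choose $c$ and $U$ as in that proof. The deformation lemma yields \eqref{EqCover} for $a=c-\varepsilon$ and any bad $b\leq c+\varepsilon$, and \eqref{EqEnd} is again a contradiction.
\end{proof}

\begin{remark}
For $\pi=\pi_r$ we obtain \cite[Corollary 2.9]{MS}. For $\pi=\Pi_r$ we obtain \cite[Theorem 6.5]{MS} without its hypothesis that the gradient of $F$ is vertically proportional. That hypothesis serves to produce a fiber-preserving flow, which Lemma \ref{LemmaPull} does not require.
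\end{remark}

\section{Unit tangent bundles of spheres}

We end by deriving \cite[Theorem 8.10]{MS} directly from Theorem \ref{ThmParam}. The function $f$, the use of the vector fields $ix$ and $jx$, and the lower bound are taken from \cite{MS}. An explicit self-map replaces the study of gradients on equivariant bundles. For other motion planners on sphere bundles, see \cite{FW}.

\begin{theorem}
For all $m\geq1$, the unit tangent bundle of $\Sph^{4m-1}$ satisfies
$$\TC_r[p\colon U\Sph^{4m-1}\to\Sph^{4m-1}]=r+1.$$
\end{theorem}
\begin{proof}
Let $B=\Sph^{4m-1}\subset\HH^m$ and write $E=U\Sph^{4m-1}=\{(x,v)\in B\times B\mid\langle x,v\rangle=0\}$, with the real inner product. The vectors $ix$ and $jx$ are orthonormal and tangent to $B$ at $x$. Define $f\colon E\to\RR$ and $\psi_t\colon E\to E$, $t\in I$, by
$$f(x,v)=\langle ix,v\rangle,\qquad\psi_t(x,v)=\Big(x,\frac{v-\frac t2\,ix}{\|v-\frac t2\,ix\|}\Big).$$
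The map $\psi_0$ is the identity, and $\psi_1$ fixes the points $(x,\pm ix)$. At any other point, $v=h\cdot ix+w$ with $h=f(x,v)$ and $0\neq w\perp ix$. The function $s\mapsto s/\sqrt{s^2+\|w\|^2}$ is strictly increasing, and its values at $h-\frac12$ and $h$ are $f(\psi_1(x,v))$ and $f(x,v)$. So $\psi_1$ strictly decreases $f$ at such a point.\smallskip

Let $\varphi\colon E^r_B\to E^r_B$ act by $\psi_1$ on each entry, and put $F(u_1,\dots,u_r)=\sum_\ell f(u_\ell)$. Then $\varphi$ is homotopic to the identity, $F$ is a Lyapunov function for $\varphi$, and ($D_1$) holds. Since $E^r_B$ is compact, $F$ is bounded and ($D_2$) follows from ($D_1$). The fixed points of $\varphi$ are the tuples $((x,v_1),\dots,(x,v_r))$ with all $v_\ell\in\{ix,-ix\}$. On them, $F$ takes the $r+1$ values $-r,-r+2,\dots,r$.\smallskip

All fixed points lie in the open set of tuples with $v_\ell\neq-jx$ for every $\ell$. This set is sectional: on $[t_\ell,t_{\ell+1}]$, move from $v_\ell$ to $jx$ and then to $v_{\ell+1}$ along straight segments, normalized to unit length. Theorem \ref{ThmParam} with $\lambda=r=\max F$ now gives $\TC_r[p\colon E\to B]\leq r+1$.\smallskip

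Conversely, restricting local sections to one fiber gives $\TC_r[p\colon E\to B]\geq\TC_r(\Sph^{4m-2})$. By \cite[Section 4]{Rudyak}, $\TC_r(\Sph^n)=r+1$ for every even $n\geq2$.
\end{proof}

\end{document}
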